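# A one-contraction proof of global stability for the Fermi–Dirac BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae and Yun proved that small perturbations of a global Fermi–Dirac distribution give unique global solutions of the quantum BGK equation on the torus, and that the perturbations decay exponentially. We give a short, self-contained proof of their full theorem. We show that the Duhamel map of damped free transport is already a contraction on the whole time axis, in a norm that includes the exponential decay. No energy estimate, macroscopic equations, spectral analysis or continuation argument is needed.

## 1. The theorem

Let $x\in\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and $p\in\mathbb R^3$. The fermionic BGK equation is

$$
\partial_tF+p\cdot\nabla_xF=\nu\,(\mathcal F(F)-F),\qquad F|_{t=0}=F_0. \tag{1}
$$

Write $(N,P,E)=\int(1,p,|p|^2)F\,dp$ and $\sigma(z)=1/(e^z+1)$, and set

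$$
I_k(c)=\int|p|^k\sigma(|p|^2+c)\,dp,\qquad \beta=\frac{I_0}{I_2^{3/5}},\qquad B=\frac{N}{(E-|P|^2/N)^{3/5}}.
$$

The local equilibrium is the Fermi–Dirac distribution

$$
\mathcal F(F)=\sigma(a|p-b|^2+c),\qquad b=P/N,\quad \beta(c)=B,\quad a=(I_0(c)/N)^{2/3}. \tag{2}
$$

Fix $a_0>0$ and $c_0\in\mathbb R$, and put

$$
m=\sigma(a_0|p|^2+c_0),\qquad w=\sqrt{m-m^2},\qquad F=m+wf.
$$

The collision frequency $\nu=1/\tau$ may be any function of $(N,a)$ that is smooth near the values belonging to $m$ and takes a value $\nu_0>0$ there. This includes the frequencies of [BY], which have the form $\mathrm{polynomial}(N)\,(C_1a^{s_1}+C_2a^{s_2}+C_3)+C_4$.

We assume that

$$
\iint(1,p,|p|^2)(F_0-m)\,dx\,dp=0. \tag{3}
$$

This is how $m$ is chosen in [BY]: the total momentum is zero, and $a_0,c_0$ are computed by (2) from the total mass $N_0$ and energy $E_0$. In particular $\beta(c_0)=N_0/E_0^{3/5}$.

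Let $H^k=H^k(\mathbb T^3\times\mathbb R^3)$, and let $\|\cdot\|$ be the $L^2_{x,p}$ norm. The energy of [BY] contains all derivatives in $(t,x,p)$ up to order $n$:

$$
\mathcal E(f(t))=\sum_{|\gamma|\le n}\|\partial^\gamma_{t,x,p}f(t)\|^2=\sum_{j=0}^n\|\partial_t^jf(t)\|_{H^{n-j}}^2.
$$

As usual, the time derivatives in $\mathcal E(f_0)$ are computed from the equation; see (7).

**Theorem.** *Let $n\ge3$. There are $\delta,\varepsilon,C>0$, depending only on $n,m,\nu$, with the following property. If $F_0=m+wf_0\ge0$ satisfies (3) and $\mathcal E(f_0)\le\delta$, then (1) has a global solution $F=m+wf$ with $\partial_t^jf\in C([0,\infty);H^{n-j})$ for $0\le j\le n$. Moreover:*

* *(a) $\mathcal E(f(t))\le Ce^{-2\varepsilon t}\mathcal E(f_0)$ for all $t\ge0$.*
* *(b) Total mass, momentum and energy are conserved.*
* *(c) $F\ge0$. If $F_0\le1$, then also $F\le1$.*
* *(d) $B>0$ and $|B-\beta(c_0)|\le C\mathcal E(f_0)^{1/2}$ for all $(t,x)$. If $N_0/E_0^{3/5}<\beta(-\ln3)$, then $B<\beta(-\ln3)$.*
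* *(e) On each interval $[0,T]$, the solution is unique among those with $f\in C([0,T];L^\infty_xL^2_p)$. In particular, it is unique among solutions with bounded $\mathcal E$.*

This contains Theorem 1.1 of [BY]. Both the uniform bound and the decay asserted there follow from (a).

## 2. Earlier work and what is new

The theorem is due to Bae and Yun [BY]; section numbers below refer to their arXiv version. Their proof follows Guo's nonlinear energy method [G], which Yun [Y] had applied to the classical BGK model. I know of no other proof of this theorem. Choi, Hwang and Song [CHS] construct large-data mild solutions in the whole space, which is a different result.

The determination of a Fermi–Dirac distribution by its moments goes back to Lu [Lu]. According to [CHS, §2.1], the journal version of [BY] also inverts $\beta$ on all of $\mathbb R$. I therefore claim no novelty for allowing every $c_0$.

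Other routes to decay are known for related equations.

* Mouhot and Neumann [MN] construct modified Sobolev energies.
* Achleitner, Arnold and Carlen [AAC] treat the classical BGK equation using Hermite expansions and Lyapunov matrices.
* Cañizo, Cao, Evans and Yoldaş [CCEY] combine Duhamel's formula with Doeblin's theorem when only mass is conserved. This uses positivity, which the projection onto five collision invariants does not preserve.
* Lee [Le, §3] shows that free transport, compressed to the collision invariants, has small norm on nonzero Fourier modes at large times. He deduces a finite-time observability inequality and combines it with entropy dissipation, for given solutions of the classical equations. Lemma 2 below rests on the same mixing fact.

**What is new is the proof.** Between two collisions, free transport multiplies the norm of the five moments by at most $\kappa(s)$, where $s$ is the flight time, $\kappa\le1$ and $\kappa(s)\to0$. The average of $\kappa$ over the exponentially distributed flight time is thus strictly less than $1$. We use this average directly as a contraction constant for the nonlinear problem. No dissipation inequality, and no decay theorem for the linearized equation, has to be proved first.

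| Step in [BY] | Replacement here |
|---|---|
| Monotonicity of $\beta$ and explicit linearization (§§2–3) | Coordinates in which the moment map has derivative $I$ (Lemma 1) |
| Estimates for $N,P,E,a,c$ and the nonlinear term (§§4, 5.1) | One chain-rule estimate (Lemma 3) |
| Macroscopic equations and coercivity (§6.1) | The Riemann–Lebesgue lemma (Lemma 2) |
| Induction on momentum derivatives (§6.2) | The explicit transport bound (8) |
| Local existence, energy estimates and continuation (§§5.2, 6.2) | One use of Banach's fixed point theorem |

Several auxiliary devices are borrowed. The weight $w$ is that of [BY]. Parametrizing equilibria by their exponent is standard for moment closures [Lev]. Fixed points in time-weighted norms go back to Ukai [U], who first proved decay of the linearized semigroup. Step 1 of Section 5 is the usual lifting of Sobolev traces.

Besides the tools in the table, we use only the inverse function theorem, Plancherel's theorem, Gronwall's lemma and the embedding $H^2(\mathbb T^3)\subset L^\infty(\mathbb T^3)$.

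## 3. The equation for $f$

By a change of variables, the moments of $\sigma(a|p-b|^2+c)$ satisfy

$$
N=a^{-3/2}I_0(c),\qquad P=Nb,\qquad E-|P|^2/N=a^{-5/2}I_2(c).
$$

So (2) says exactly that $\mathcal F(F)$ is a Fermi–Dirac distribution with the same five moments as $F$.

There is at most one such distribution. Indeed, suppose $\sigma(q)$ and $\sigma(\tilde q)$ are two. Then $q-\tilde q$ lies in $V=\operatorname{span}\{1,p_1,p_2,p_3,|p|^2\}$, so

$$
\int(\sigma(q)-\sigma(\tilde q))(q-\tilde q)\,dp=0.
$$

Since $\sigma$ is strictly decreasing, $q=\tilde q$.

Choose a basis $\phi=(\phi_1,\dots,\phi_5)$ of $V$ such that the Schwartz functions $\psi_i=w\phi_i$ are orthonormal in $L^2_p$. Define

$$
u_f=\int f\psi\,dp\in\mathbb R^5,\qquad \Pi f=u_f\cdot\psi,\qquad \overline\Pi f=\int_{\mathbb T^3}\Pi f\,dx.
$$

Then $\Pi$ is an orthogonal projection and $|u_f|\le\|f\|_{L^2_p}$. The moments $(N,P,E)$ of $m+wf$ are an affine function of $u_f$. Condition (3) says that $\overline\Pi f_0=0$.

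**Lemma 1.** *There are $r>0$ and a smooth function $G(u,p)$, defined for $|u|\le r$, such that*

$$
\mathcal F(m+wf)=m+wG(u_f,\cdot)\qquad\text{whenever }|u_f|\le r.
$$

*The function $G$ and each of its derivatives are $O(e^{-a_0|p|^2/8})$, uniformly in $u$, and*

$$
G(0,\cdot)=0,\qquad \nabla_uG(0,\cdot)=\psi,\qquad \int G(u,p)\psi(p)\,dp=u. \tag{4}
$$

*On the same ball, $\nu$ and $B$ are smooth positive functions of $u=u_f$.*

*Proof.* Let $q_0=a_0|p|^2+c_0$. For small $\lambda\in\mathbb R^5$ we have

$$
q_0-\lambda\cdot\phi=a|p-b|^2+c\ge\tfrac34a_0|p|^2-C,
$$

where $a>0$, $b$ and $c$ depend smoothly on $\lambda$. Put

$$
g(\lambda,p)=\frac{\sigma(q_0-\lambda\cdot\phi)-\sigma(q_0)}{w}.
$$

The identity $\sigma'=-\sigma(1-\sigma)$ gives $|\sigma^{(k)}(z)|\le C_ke^{-z}$. Also $1/w=2\cosh(q_0/2)$. Hence $g$ and each of its derivatives are bounded by a polynomial in $p$ times $e^{-a_0|p|^2/4}$.

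We have $g(0,\cdot)=0$. Since $\sigma'(q_0)=-w^2$, we also have $\nabla_\lambda g(0,\cdot)=\psi$. The smooth map $\lambda\mapsto\int g(\lambda,p)\psi\,dp$ therefore fixes $0$, and its derivative there is the identity. Let $\lambda(u)$ be its local inverse, and set $G(u,p)=g(\lambda(u),p)$. This gives the bounds and (4).

The function $m+wG(u_f,\cdot)$ is a Fermi–Dirac distribution with the moments of $m+wf$, so it equals $\mathcal F(m+wf)$. Finally, $N,P,E,a$ are smooth in $u$, so the last assertion holds for small $r$. ∎

As long as $|u_f|\le r$, equation (1) is thus equivalent to

$$
\partial_tf+p\cdot\nabla_xf=Q(f):=\nu(u_f)\,\big(G(u_f,p)-f\big). \tag{5}
$$

The map $Q$ is smooth and Lipschitz on the ball of radius $r$ in $L^2_p$. By (4), $\Pi Q(f)=0$. Separating the linear part gives

$$
(\partial_t+p\cdot\nabla_x+\nu_0)f=\nu_0\Pi f+\Gamma(f),\qquad \Gamma(f)=R(u_f,p)+\mu(u_f)f, \tag{6}
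$$

where $R(u,p)=\nu(u)G(u,p)-\nu_0\,u\cdot\psi(p)$ and $\mu(u)=\nu_0-\nu(u)$. Note that

$$
R(0,\cdot)=0,\qquad \nabla_uR(0,\cdot)=0,\qquad \mu(0)=0,\qquad \Pi\Gamma(f)=0.
$$

The initial time derivatives $f_j$ dictated by (5) are given recursively by

$$
f_{j+1}=-p\cdot\nabla_xf_j+\frac{d^j}{dt^j}\Big|_{t=0}Q\Big(\sum_{i\le j}\frac{t^i}{i!}f_i\Big),\qquad 0\le j<n, \tag{7}
$$

where the last term is computed for each fixed $x$. The hypothesis $\mathcal E(f_0)\le\delta$ means that $f_j\in H^{n-j}$ and

$$
d^2:=\mathcal E(f_0)=\sum_{j=0}^n\|f_j\|_{H^{n-j}}^2\le\delta.
$$

The operator $\overline\Pi$ annihilates both terms on the right of (7). Hence $\overline\Pi f_j=0$ for all $j$.

## 4. Two estimates

Damped free transport is the semigroup

$$
S(s)g(x,p)=e^{-\nu_0s}g(x-sp,p).
$$

It satisfies $\overline\Pi S(s)=e^{-\nu_0s}\overline\Pi$. By the chain rule,

$$
\|S(s)g\|_{H^k}\le C(1+s)^ne^{-\nu_0s}\|g\|_{H^k},\qquad 0\le k\le n. \tag{8}
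$$

By density of test functions, $S$ is strongly continuous on each $H^k$.

**Lemma 2.** *There are a function $\kappa:[0,\infty)\to[0,1]$ and a number $\varepsilon\in(0,\nu_0)$ such that*

$$
\|\Pi S(s)\Pi g\|\le e^{-\nu_0s}\kappa(s)\|\Pi g\|\qquad\text{whenever }\overline\Pi g=0,
$$

*and*

$$
\theta:=\int_0^\infty\nu_0e^{-(\nu_0-\varepsilon)s}\kappa(s)\,ds<1.
$$

*Proof.* Consider the $5\times5$ matrix

$$
K(\xi)=\int e^{-i\xi\cdot p}\,\psi(p)\psi(p)^{\mathsf T}\,dp.
$$

In the orthonormal basis $\psi$, it represents multiplication by $e^{-i\xi\cdot p}$ followed by $\Pi$. Its operator norm $|K(\xi)|$ is therefore at most $1$. By the Riemann–Lebesgue lemma, the nonincreasing function $\kappa(s)=\sup_{|\xi|\ge2\pi s}|K(\xi)|$ tends to $0$.

If $\overline\Pi g=0$, then $\Pi g=\sum_{k\in\mathbb Z^3\setminus\{0\}}e^{2\pi ik\cdot x}z_k\cdot\psi$ with $z_k\in\mathbb C^5$, and

$$
\Pi S(s)\Pi g=e^{-\nu_0s}\sum_{k\ne0}e^{2\pi ik\cdot x}\,\big(K(2\pi sk)z_k\big)\cdot\psi.
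$$

Plancherel's theorem gives the first claim. For the second, note that

$$
\int_0^\infty\nu_0e^{-\nu_0s}\kappa(s)\,ds<\int_0^\infty\nu_0e^{-\nu_0s}\,ds=1.
$$

By dominated convergence, $\theta<1$ for small $\varepsilon>0$. ∎

Fix this $\varepsilon$. Let $X$ be the Banach space of functions $f$ such that $\partial_t^jf\in C([0,\infty);H^{n-j})$ for $0\le j\le n$, $\overline\Pi f(t)=0$ for all $t$, and

$$
\|f\|_X:=\sup_{t\ge0}e^{\varepsilon t}\mathcal E(f(t))^{1/2}<\infty.
$$

We measure the moments by the seminorm

$$
[f]:=\sup_{t\ge0}e^{\varepsilon t}\Big(\sum_{|\alpha|\le n}\|\Pi\partial_{t,x}^\alpha f(t)\|^2\Big)^{1/2}\le\|f\|_X.
$$

Momentum derivatives of $\Pi f=u_f\cdot\psi$ fall only on $\psi$, so

$$
\|\Pi f\|_X\le C[f]. \tag{9}
$$

Applying $H^2(\mathbb T^3)\subset L^\infty$ for each $p$ and integrating in $p$ gives

$$
\|\partial^\gamma f(t)\|_{L^\infty_xL^2_p}\le C\mathcal E(f(t))^{1/2}\qquad\text{for }|\gamma|\le n-2. \tag{10}
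$$

**Lemma 3.** *On a sufficiently small ball about $0$ in $X$, the map $\Gamma$ takes values in $X$, satisfies $\Gamma(0)=0$, and obeys*

$$
\|\Gamma(f)-\Gamma(g)\|_X\le C(\|f\|_X+\|g\|_X)\,\|f-g\|_X.
$$

*Proof.* By (10), $|u_f|\le r$ on a small ball. The differential of $\Gamma$ is

$$
\Gamma'(f)h=\nabla_uR(u_f,p)\cdot u_h+(\nabla\mu(u_f)\cdot u_h)\,f+\mu(u_f)\,h.
$$

Apply $\partial^\gamma$ with $|\gamma|\le n$, using the product and chain rules. (As usual, one computes for smooth functions, and the bounds below extend the result by density.)

Each resulting term consists of a coefficient, one derivative of $h$ or $u_h$, and some derivatives of $f$ or $u_f$; derivatives of order zero are allowed. Exactly one factor depends on $p$. The coefficient is either a derivative of $\mu$, which is bounded, or a derivative of $R$, which is bounded in $L^2_p$. If no factor involving $f$ occurs outside the coefficient, then the coefficient is $\mu(u_f)$ or a $p$-derivative of $\nabla_uR(u_f,p)$. These vanish at $u_f=0$, so they are $O(|u_f|)$ in the same norms.

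Since $|\partial^\alpha_{t,x} u_f|\le\|\partial^\alpha_{t,x} f\|_{L^2_p}$, the $L^2_p$ norm of each term at a fixed $(t,x)$ is at most

$$
C\,\|\partial^{\gamma_0}h\|_{L^2_p}\prod_{i=1}^k\|\partial^{\gamma_i}f\|_{L^2_p},\qquad k\ge1,\quad\sum_{i=0}^k|\gamma_i|\le n.
$$

Because $2(n-1)>n$, at most one $\gamma_i$ has order greater than $n-2$. Estimate a factor of highest order in $L^2_x$, and all the others in $L^\infty_x$ by (10). For $\|f\|_X\le1$ this gives, at each time,

$$
\mathcal E(\Gamma'(f)h)^{1/2}\le C\,\mathcal E(f)^{1/2}\,\mathcal E(h)^{1/2}.
$$

Each factor is continuous in $t$ in the norm in which it was estimated, so each term is continuous into $L^2_{x,p}$. The lemma now follows from

$$
\Gamma(f)-\Gamma(g)=\int_0^1\Gamma'(g+s(f-g))(f-g)\,ds,
$$

together with $\Gamma(0)=0$ and $\Pi\Gamma=0$. ∎

## 5. Proof of the theorem

We seek a fixed point of the Duhamel map of (6),

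$$
\Phi f(t)=S(t)f_0+\int_0^tS(s)\big(\nu_0\Pi f+\Gamma(f)\big)(t-s)\,ds,
$$

in the closed set

$$
Y=\{f\in X:\ \partial_t^jf(0)=f_j\text{ for }0\le j\le n\}.
$$

Steps 1 and 2 take care of the time derivatives in $\mathcal E$. The main argument is Step 3.

**Step 1: $Y$ contains an element of norm at most $Cd$.** Take $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$. Let $\zeta$ be the Fourier variable of $(x,p)$, write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$, and define

$$
\hat h(t,\zeta)=\chi(t\langle\zeta\rangle)\sum_{j=0}^n\frac{t^j}{j!}\hat f_j(\zeta).
$$

Then $\partial_t^jh(0)=f_j$, and $h=0$ for $t\ge1$. Moreover,

$$
\big|\partial_t^i\big(t^j\chi(t\langle\zeta\rangle)\big)\big|\le C\langle\zeta\rangle^{i-j}.
$$

By Plancherel's theorem and dominated convergence, $\partial_t^ih$ is continuous into $H^{n-i}$, with norm at most $Cd$. Since $\overline\Pi f_j=0$, the function $h-\overline\Pi h$ is the required element.

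**Step 2: $\Phi$ maps small elements of $Y$ into $Y$.** Let $f\in Y$ lie in the ball of Lemma 3, and put $J=\nu_0\Pi f+\Gamma(f)\in X$. We claim that

$$
\partial_t^j\Phi f(t)=S(t)f_j+\int_0^tS(s)\,\partial_t^jJ(t-s)\,ds,\qquad0\le j\le n. \tag{11}
$$

For $j=0$ this is the definition. For $j<n$, the distributional time derivative of the right side is

$$
S(t)\big(-p\cdot\nabla_xf_j-\nu_0f_j+\partial_t^jJ(0)\big)+\int_0^tS(s)\,\partial_t^{j+1}J(t-s)\,ds.
$$

Since $J=Q(f)+\nu_0f$ and $f\in Y$, the expression in parentheses equals $f_{j+1}$ by (7). This proves (11) by induction.

The right side of (11) is continuous into $H^{n-j}$, equals $f_j$ at $t=0$, and is annihilated by $\overline\Pi$. By (8), (9) and the finiteness of $\int_0^\infty(1+s)^ne^{-(\nu_0-\varepsilon)s}ds$,

$$
\|\Phi f\|_X\le C_1\big([f]+d+\|\Gamma(f)\|_X\big). \tag{12}
$$

Thus $\Phi f\in Y$.

**Step 3: contraction.** Apply $\Pi$ and spatial derivatives to (11). The term $\nu_0\Pi f$ in $J$ contributes to $\Pi\partial_{t,x}^\alpha\Phi f(t)$ the quantity

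$$
\int_0^t\nu_0\,\Pi S(s)\Pi\,\partial_{t,x}^\alpha f(t-s)\,ds.
$$

Since $\overline\Pi\partial^\alpha_{t,x}f=0$, Lemma 2 applies. By Minkowski's inequality, the $\ell^2$ sum over $|\alpha|\le n$ of the norms of these quantities is at most

$$
\int_0^t\nu_0e^{-\nu_0s}\kappa(s)\,e^{-\varepsilon(t-s)}[f]\,ds\le\theta e^{-\varepsilon t}[f].
$$

The terms containing $f_j$ and $\Gamma(f)$ are bounded as in (12). After enlarging $C_1$, we obtain

$$
[\Phi f]\le\theta[f]+C_1\big(d+\|\Gamma(f)\|_X\big). \tag{13}
$$

For two small elements $f,g\in Y$, the terms $S(t)f_j$ cancel in the difference. So (12) and (13) also hold for $\Phi f-\Phi g$, with $[f]$, $d$, $\Gamma(f)$ replaced by $[f-g]$, $0$, $\Gamma(f)-\Gamma(g)$.

Give $X$ the equivalent norm

$$
\|f\|_*=[f]+\frac{1-\theta}{2C_1}\|f\|_X,
$$

and let $Y_\rho=\{f\in Y:\|f\|_*\le\rho\}$. Add $(1-\theta)/(2C_1)$ times (12) to (13), and use Lemma 3. For all small $\rho$ and all $f,g\in Y_\rho$, this gives

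$$
\|\Phi f\|_*\le L\|f\|_*+C_2d,\qquad \|\Phi f-\Phi g\|_*\le L\|f-g\|_*,\qquad L=\frac{1+\theta}{2}+C_2\rho,
$$

with $C_2$ independent of $\rho$ and $d$.

Fix $\rho$ so small that $L<1$. Then take $\delta$ so small that $C_2\sqrt\delta\le(1-L)\rho$ and that the element from Step 1 lies in $Y_\rho$. Now $\Phi$ is a contraction of the nonempty complete metric space $Y_\rho$. Its fixed point $f$ solves (6), so $F=m+wf$ solves (1), and

$$
\|f\|_*\le\frac{C_2\,d}{1-L}.
$$

This proves existence and (a).

**Step 4: the remaining assertions.**

*(b)* This is the identity $\overline\Pi f(t)=0$, which holds because $f\in X$.

*(c)* Write $F^\sharp(t)=F(t,x+tp,p)$, and similarly for $\nu$ and $\mathcal F(F)$. For almost every $(x,p)$ we have $\partial_tF^\sharp=\nu^\sharp(\mathcal F^\sharp-F^\sharp)$, where $\nu^\sharp$ is bounded and positive. With $A(t)=\int_0^t\nu^\sharp\,ds$, this gives

$$
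F^\sharp(t)=e^{-A(t)}F_0+\int_0^te^{A(s)-A(t)}\nu^\sharp(s)\,\mathcal F^\sharp(s)\,ds.
$$

So $F^\sharp(t)$ is a convex combination of $F_0$ and values of $\mathcal F(F)$, and the latter lie in $(0,1)$.

*(d)* By Lemma 1, $B$ is a smooth positive function of $u_f$, and it equals $\beta(c_0)$ at $u_f=0$. By (a) and (10), $|u_f|\le Cd$. Hence $|B-\beta(c_0)|\le Cd$. If $\beta(c_0)<\beta(-\ln3)$, decreasing $\delta$ gives $B<\beta(-\ln3)$. The same argument works for any other threshold above $\beta(c_0)$.

*(e)* Decrease $\delta$ so that $\|f(t)\|_{L^\infty_xL^2_p}\le r/2$ for all $t$. Let $g\in C([0,T];L^\infty_xL^2_p)$ be the perturbation of another solution with the same initial value. Up to the first time at which $\|g(t)\|_{L^\infty_xL^2_p}=r$, both $f$ and $g$ solve (5). Integrating along characteristics and using the Lipschitz bound for $Q$, we get

$$
\|f(t)-g(t)\|\le C\int_0^t\|f(s)-g(s)\|\,ds.
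$$

By Gronwall's lemma, $g=f$ up to that time. The norm of $g$ therefore never reaches $r$, and $g=f$ on $[0,T]$.

Finally, if $\mathcal E(g(t))$ is bounded on $[0,T]$, then $g$ and $\partial_tg$ are bounded in $L^\infty_xL^2_p$ by (10). So $g$ belongs to this uniqueness class. ∎

**Remark.** If time derivatives are omitted from $\mathcal E$, $X$ and $[\,\cdot\,]$, the same proof gives a global solution with $\|f(t)\|_{H^n}\le Ce^{-\varepsilon t}\|f_0\|_{H^n}$, with smallness required only of $\|f_0\|_{H^n}$. In that case one takes $Y=X$, and (7), Step 1 and the induction in Step 2 are not needed.
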